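# Classical realisability beyond the empty pole and beyond Tarski's hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Leigh showed that their ramified theories of Krivine's classical realisability have the strength of ramified truth once one adds either a reflection rule or the axiom that the pole is empty. We strengthen this theorem in two ways. First, emptiness can be replaced by a much weaker axiom, which holds for every proper pole closed under evaluation. Second, we construct Kripkean type-free theories of realisability, which they left as an open task, and extend the strengthened theorem to them. These theories have standard models over every pole. Their extensions by the rule or by the new axiom have exactly the arithmetical theorems of $\widehat{\mathsf{ID}}_\gamma$ and of the impredicative theories $\mathsf{ID}_\gamma$.

## 1. Introduction

### Known results

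Write $e\cdot m$ for Kleene application. In the number version of Krivine's realisability [3] due to Hayashi and Leigh [1], a *pole* is a set $P\subseteq\mathbb N$ satisfying

$$e\cdot m\simeq n\ \wedge\ n\in P\ \to\ \langle e,m\rangle\in P.\tag{Pole}$$

Their theory $\mathsf{CR}$ axiomatises refutation and realisation of arithmetical sentences over an unspecified pole. Its iteration along the ordinals below $\gamma$ is $\mathsf{RR}_{<\gamma}$. These theories correspond to compositional truth $\mathsf{CT}$ and ramified truth $\mathsf{RT}_{<\gamma}$.

For a realisability theory $\mathsf R$, let $\mathsf R^\emptyset$ be $\mathsf R+(P=\emptyset)$. Let $\mathsf R^+$ be $\mathsf R$ with the *reflection rule*: from "$n$ realises $A$" infer $A$, for numerals $n$ and arithmetical sentences $A$.

**Theorem HL** [1]. *For every $\gamma\ge1$ in the notation system for predicative ordinals, $\mathsf{RR}^+_{<\gamma}$, $\mathsf{RR}^\emptyset_{<\gamma}$ and $\mathsf{RT}_{<\gamma}$ have the same arithmetical theorems, whereas $\mathsf{RR}_{<\gamma}$ is conservative over $\mathsf{PA}$. The same holds for $\mathsf{CR}$ and $\mathsf{CT}$.*

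To my knowledge, the only type-free theory studied so far is the Friedman–Sheard-style theory of [2]. It inherits a form of $\omega$-inconsistency: together with its own reflection principle it proves $P\ne\emptyset$. The last section of [1] names Kripkean theories as the next step.

### New results

Regard $\langle e,m\rangle$ as a process whose outcome is the value $e\cdot m$, or divergence. Call a pole *non-degenerate* if some outcome is not the outcome of any process in it:

$$\exists e_0,m_0\ \forall e,m\ \bigl(e\cdot m\simeq e_0\cdot m_0\ \to\ \langle e,m\rangle\notin P\bigr).\tag{ND}$$

Here $\simeq$ is Kleene equality. Consider also closure under evaluation:

$$e\cdot m\simeq n\ \wedge\ \langle e,m\rangle\in P\ \to\ n\in P.\tag{Inv}$$

Inv and $P\neq\mathbb N$ together imply ND: choose $e_0\cdot m_0$ to be a number outside $P$.

There are continuum many such poles. For any proper subset $H$ of the divergent processes, take the numbers that reach $H$ in finitely many steps $\langle e,m\rangle\mapsto e\cdot m$.

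**Theorem A.** *Let $(\mathsf R,\mathsf S)$ be $(\mathsf{CR},\mathsf{CT})$ or $(\mathsf{RR}_{<\gamma},\mathsf{RT}_{<\gamma})$.*

1. *$\mathsf R+\mathrm{ND}$ has the same arithmetical theorems as $\mathsf S$. Hence so does $\mathsf R+\mathrm{Inv}+(P\ne\mathbb N)$.*
2. *Both $\mathsf R+\mathrm{Inv}$ and $\mathsf R+{}$"$P$ has infinite complement" are conservative over $\mathsf{PA}$.*
3. *If a sentence $\theta$ holds in every standard model of $\mathsf R$, then $\mathsf R+\theta$ does not prove all arithmetical theorems of $\mathsf{CT}$.*

So no single axiom valid in all standard models can replace the reflection rule. But ND does replace it, and among the poles closed under evaluation it excludes only $\mathbb N$.

In Section 6 we define type-free compositional theories $\mathsf{KR}_\gamma$ and $\mathsf{KR}^\mu_\gamma$. They describe $\gamma$ successive Kripkean fixed points and least fixed points, respectively.

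**Theorem B.** *Let $1\le\gamma<\varepsilon_0$, and let $(\mathsf R,\mathsf S)$ be $(\mathsf{KR}_\gamma,\widehat{\mathsf{ID}}_\gamma)$ or $(\mathsf{KR}^\mu_\gamma,\mathsf{ID}_\gamma)$.*

1. *$\mathsf R$ contains a copy of $\mathsf{CR}$, has a standard model over every pole, and is conservative over $\mathsf{PA}$.*
2. *Every theorem of $\mathsf R^\emptyset$, and so every theorem of $\mathsf R$, is provably realised in $\mathsf R$.*
3. *$\mathsf R^+$, $\mathsf R+\mathrm{ND}$, $\mathsf R^\emptyset$ and $\mathsf S$ have the same arithmetical theorems.*

The final remark covers larger $\gamma$.

For $\gamma=1$ the two strengths in (3) are those of Kripke–Feferman truth [4, 5] and of Burgess's minimal version of it [6]. Their ordinals are $\varphi\varepsilon_00$ and the Bachmann–Howard ordinal. The unions $\mathsf{ID}_{<\omega}$ and $\mathsf{ID}_{<\varepsilon_0}$ have the strength of $\Pi^1_1\text{-}\mathsf{CA}_0$ and $\Delta^1_2\text{-}\mathsf{CA}$ [7]. The theories in Theorem HL all lie below $\Gamma_0$.

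The main new tool is Lemma 4, which recovers two-valued truth from realisability over any nonempty non-degenerate pole. Obtaining lower bounds by realising $\mathsf R^\emptyset$ inside $\mathsf R$ is an idea from [1, 2]. Theorem HL is used only for the ramified case of Theorem A(1).

## 2. Preliminaries

The language $\mathcal L$ has $\to,\forall,=$ and symbols for the primitive recursive functions. We write $\bot$ for $0=1$. We use Cantor's pairing, so $\langle0,0\rangle=0$ and $\langle x,y\rangle\ge y$. Tuples associate to the right.

The index $\Lambda x.t$ is given by the s-m-n theorem. It is primitive recursive in the parameters of $t$, whether or not $t$ converges.

All theories have induction for their whole language. A *class* is a formula with parameters. *Computable* means provably total recursive in $\mathsf{PA}$. We freely add symbols for computable functions, with equational axioms, which is a definitional extension. Computable conditions are then equations.

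A theory *defines* another if some substitution of formulas for the non-arithmetical predicates of the second turns its axioms into theorems of the first. Such a substitution preserves arithmetical theorems.

Put $X^\perp=\{a:\forall b\in X\ \langle a,b\rangle\in P\}$. We constantly use the following consequence of (Pole): if $e\cdot b$ is defined and in $P$ for every $b\in X$, then $e\in X^\perp$.

Let $\mathsf B$ extend $\mathsf{PA}+(\mathrm{Pole})$. Consider a language extending $\mathcal L\cup\{P\}$ by predicates $Z$, and assign to each $Z(\vec x)$ a $\mathsf B$-class $\Vert Z(\vec x)\Vert$. Following [1, 2], define *refuters* $\Vert A\Vert$ and *realisers* $|A|=\Vert A\Vert^\perp$ by

$$
\begin{aligned}
\Vert Q\Vert&=\{b: Q\to b\in P\}\qquad(Q\text{ of the form }s=t\text{ or }s\in P),\\
\Vert A\to B\Vert&=\{\langle a,b\rangle:a\in|A|,\ b\in\Vert B\Vert\},\\
\Vert\forall xA\Vert&=\{\langle n,b\rangle:b\in\Vert A(n)\Vert\}.
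\end{aligned}
$$

A sentence $A$ is *realised in* $\mathsf B$ if $\mathsf B\vdash n\in|A|$ for some numeral $n$.

In all the concrete theories considered here, "$n$ realises $A$" is provably equivalent to $n\in|A|$ for each arithmetical $A$, by induction on $A$. We therefore state the reflection rule with premise $n\in|A|$.

The next lemma is essentially in [1, 2].

**Lemma 1.**

(a) *Every sentence derivable from realised sentences in $\mathsf{PA}$, with induction for the extended language, is realised.*

(b) *The sentence $P=\emptyset$ is realised.*

(c) *For arithmetical $A$, the theory $\mathsf B+(P=\emptyset)$ proves $a\in|A|\leftrightarrow A$.*

*Proof.* (a) Induct on natural deductions. We construct a realiser computably from the values of the free variables and from realisers of the open assumptions.

- Introduction of $\to$ or $\forall$ uses $\Lambda\langle x,\pi\rangle.\langle f(x),\pi\rangle$, where $f$ comes from the induction hypothesis.
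- Elimination of $\to$ or $\forall$ from a realiser $a$, with argument $x$, uses $\Lambda\pi.\langle a,x,\pi\rangle$.
- If $a\in|\neg\neg A|$, then $\Lambda\pi.\langle a,\ \Lambda\langle b,c\rangle.\langle b,\pi\rangle,\ 0\rangle\in|A|$.
- The index $\mathrm{id}=\Lambda x.x$ realises every true equation.
- From $e\in|s=t|$ and $a\in|A(s)|$, obtain a realiser of $A(t)$ by taking $a$ if $s=t$, and $e$ otherwise.
- Induction is realised by primitive recursion and verified by induction in $\mathsf B$.

(b) We always have $x\in\Vert x\in P\Vert$. So $\Lambda\langle x,a,c\rangle.\langle a,x\rangle$ realises $\forall x(x\in P\to\bot)$.

(c) By induction on $A$, the class $\Vert A\Vert$ is empty exactly when $A$ holds. Accordingly $|A|$ is $\mathbb N$ or $\emptyset$. ∎

## 3. Presentations

A *presentation* $G$ computably assigns to every number $u$, called a *node*, one of the five kinds below together with the indicated data. Here $E(u)$ is a computable condition and $m(u)$ is a number.

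| Kind | Data | $b\,F\,u$ holds iff | $\mathrm{Tr}(u)$ holds iff |
|---|---|---|---|
| equation | $E(u)$ | $E(u)\to b\in P$ | $E(u)$ |
| pole | $m(u)$ | $m(u)\in P\to b\in P$ | $\bot$ |
| implication | nodes $u^-,u^+$ | $(b)_0\,T\,u^-\wedge(b)_1\,F\,u^+$ | $\mathrm{Tr}(u^-)\to\mathrm{Tr}(u^+)$ |
| universal | nodes $u[n]$ | $(b)_1\,F\,u[(b)_0]$ | $\forall n\,\mathrm{Tr}(u[n])$ |
| link | node $u'$ | $b\,F\,u'$ | $\mathrm{Tr}(u')$ |

For a binary class $X$, write $X_u=\{a:X(a,u)\}$.

- The realisability theory $\mathsf R[G]$ consists of $\mathsf{PA}$, (Pole), the $F$-clauses, and $\forall u\,(T_u=F_u^\perp)$.
- The truth theory $\mathsf V[G]$ consists of $\mathsf{PA}$ and the $\mathrm{Tr}$-clauses.

Call $G$ *guarded* if some computable rank function into $\mathbb N$ provably decreases from $u$ to each of $u^+$, $u[n]$ and $u'$. Nothing is required of $u^-$, so self-reference is allowed.

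### Walks

Equation nodes and pole nodes are *leaves*. A leaf $v$ is *false* if it is a pole node or if $E(v)$ fails.

The *walk* from $(u,b)$ proceeds as follows.

- At an implication, record the *premise* $u^-$ with *slot* $(b)_0$, and move to $(u^+,(b)_1)$.
- At a universal node, move to $(u[(b)_0],(b)_1)$.
- At a link, move to $(u',b)$.
- At a leaf, stop. The current second coordinate is the *tail*.

The route of a walk does not depend on its slots or its tail. Thus, if a walk ends, we can change $b$ so that the slots and the tail take any prescribed values while the route stays the same. The new $b$ is at least as large as its tail.

Define classes as follows.

- $b\in\mathrm{Ref}(X)_u$ iff the walk from $(u,b)$ ends, the slot of each premise $w$ lies in $X_w$, and the tail satisfies the $F$-clause of the leaf.
- $J(X)_u=\mathrm{Ref}(X)_u^\perp$.
- $u\in j(Y)$ iff no walk from $u$ ends at a false leaf with all its premises in $Y$.

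Both $J$ and $j$ reverse inclusion, so $J^2$ and $j^2$ are monotone. The value of $J$ or $j$ at $u$ depends only on the argument at premises of walks from $u$.

**Lemma 2.** *The following are provable in $\mathsf{PA}$ with full induction.*

(a) *$\mathrm{Ref}(X)$ satisfies the $F$-clauses with $X$ in place of $T$. Any other solution agrees with it at every $(u,b)$ whose walk ends.*

(b) *$j(Y)$ satisfies the $\mathrm{Tr}$-clauses with $Y(u^-)$ in place of $\mathrm{Tr}(u^-)$.*

(c) *If $G$ is guarded, both solutions are unique.*

*Proof.* To verify the clauses, separate off the first step of the walk. Agreement in (a) follows by induction on the length of the walk. Part (c) follows by induction on rank. ∎

For guarded $G$, then, $\mathsf V[G]$ says $\mathrm{Tr}=j(\mathrm{Tr})$. Likewise $\mathsf R[G]$ says (Pole), $F=\mathrm{Ref}(T)$ and $T=J(T)$. In that case we treat $F$ as a defined symbol.

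### Minimality

Let $G$ be guarded, and let $U=(U_\beta)_{\beta\in\mathbb N}$ be a uniformly computable family of sets of nodes. The theories $\mathsf R[G,U]$ and $\mathsf V[G,U]$ add, respectively, the following schemata, with $\beta$ universally quantified:

$$\forall u\in U_\beta\,(J^2(X)_u\subseteq X_u)\ \to\ \forall u\notin U_\beta\,(T_u\subseteq X_u)\ \to\ T\subseteq X,\tag{MinR}$$

$$\forall u\in U_\beta\,(j^2(Y)(u)\to Y(u))\ \to\ \forall u\notin U_\beta\,(\mathrm{Tr}(u)\to Y(u))\ \to\ \mathrm{Tr}\subseteq Y.\tag{MinV}$$

If every $U_\beta$ is empty, the schemata are vacuous. Taking the least fixed point of the square of an antitone operator is the device of Van Gelder's alternating fixed point [9].

**Theorem C (transfer).** *Let $G$ be guarded, $\mathsf R=\mathsf R[G,U]$ and $\mathsf V=\mathsf V[G,U]$.*

1. *$\mathsf R^+$, $\mathsf R+\mathrm{ND}$, $\mathsf R^\emptyset$ and $\mathsf V$ have the same arithmetical theorems.*
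2. *With $\Vert a\,T\,u\Vert=F_u$, every theorem of $\mathsf R^\emptyset$ is realised in $\mathsf R$.*
3. *$\mathsf R+{}$"$P$ has infinite complement" is conservative over $\mathsf{PA}$.*

## 4. Proof of the transfer theorem

**Lemma 3 (the empty pole).**

(a) *Let $G$ be any presentation and suppose $Y=j(Y)$. Then $P=\emptyset$, $T=\mathbb N\times Y$ and $F=\mathrm{Ref}(T)$ satisfy $\mathsf R[G]$.*

(b) *For guarded $G$, the theories $\mathsf R[G,U]^\emptyset$ and $\mathsf V[G,U]$ define each other.*

*Proof.* Assume $P=\emptyset$, and put $X^\exists=\{u:X_u\ne\emptyset\}$. The $F$-clause of a leaf now holds exactly when the leaf is false. Since the slots of a walk can be chosen freely,

$$J(X)=\mathbb N\times j(X^\exists).\tag{1}$$

Together with Lemma 2(a), this gives (a).

For (b), first work in $\mathsf V[G,U]$ and put $T=\mathbb N\times\mathrm{Tr}$. Let $X$ satisfy the hypotheses of (MinR), and put $Y=\{u:X_u=\mathbb N\}$. Then $Y\subseteq X^\exists$, and $J^2(X)=\mathbb N\times j^2(X^\exists)$ by (1). Hence $Y$ satisfies the hypotheses of (MinV). So $\mathrm{Tr}\subseteq Y$, that is, $T\subseteq X$.

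Conversely, in $\mathsf R[G,U]^\emptyset$ put $\mathrm{Tr}=T^\exists$. By (1), $\mathrm{Tr}=j(\mathrm{Tr})$. The instance of (MinV) for $Y$ follows from (MinR) for $\mathbb N\times Y$. ∎

Over a nonempty pole every node has realisers, so $T^\exists$ carries no information. We instead select one test program for each node.

**Lemma 4 (tests).** *Let $G$ be any presentation. Assume (Pole), ND and $P\ne\emptyset$. There is a definable function $t$ such that, writing $X^t=\{u:t(u)\in X_u\}$,*

$$J(X)^t=j(X^t)\quad\text{for every class }X.\tag{2}$$

*Moreover, $\mathsf R[G]$ implies $T^t=j(T^t)$. For guarded $G$, (MinR) implies (MinV) for $\mathrm{Tr}=T^t$.*

*Proof.* Take the least $p\in P$ and the least witness $\langle e_0,m_0\rangle$ to ND. Put $q=\Lambda x.p$. Then $\langle q,m\rangle\in P$ for every $m$.

By the recursion theorem there is an index $z$ such that, with $t(u)=\Lambda b.\,z\cdot\langle u,b\rangle$,

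$$
t(u)\cdot b\simeq\begin{cases}e_0\cdot m_0&\text{if }b\in D_u,\\ p&\text{otherwise.}\end{cases}
$$

Here $b\in D_u$ means:

- the walk from $(u,b)$ ends within $b$ steps at a false leaf;
- the slot of each premise $w$ is the number $t(w)$;
- the tail has the form $\langle q,m\rangle$.

This condition is decidable uniformly in $z$, because it compares indices without running them. So the recursion theorem applies, and $t$ is total. By ND and (Pole),

$$\langle t(u),b\rangle\in P\iff b\notin D_u.$$

Therefore, for every class $W$,

$$t(u)\in W^\perp\iff W\cap D_u=\emptyset.\tag{3}$$

Suppose $b\in D_u\cap\mathrm{Ref}(X)_u$. Its walk ends at a false leaf and has all its premises in $X^t$. So $u\notin j(X^t)$.

Conversely, suppose a walk from $u$ ends after $m$ steps at a false leaf and has all its premises in $X^t$. Give each premise $w$ the slot $t(w)$, and take $\langle q,m\rangle$ as the tail. The resulting $b$ is at least $m$, so $b\in D_u$. Its tail lies in $P$ and thus satisfies the $F$-clause of any leaf. So $b\in\mathrm{Ref}(X)_u$. With (3), this proves (2).

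All walks from $(u,b)$ with $b\in D_u$ end. By Lemma 2(a), $\mathsf R[G]$ therefore gives $F_u\cap D_u=\mathrm{Ref}(T)_u\cap D_u$, even if $G$ is not guarded. By (3) and (2), $T^t=J(T)^t=j(T^t)$.

Finally, given $Y$, put $X_u=\{a:a=t(u)\to Y(u)\}$. Then $X^t=Y$, and for every class $X'$,

$$X'_u\subseteq X_u\iff\bigl(u\in (X')^t\to Y(u)\bigr).$$

Also $J^2(X)^t=j^2(Y)$ by (2). So (MinR) for $X$ is equivalent to (MinV) for $Y$. ∎

**Lemma 5 (realising truth).** *Let $G$ be guarded. With $\Vert\mathrm{Tr}(u)\Vert=F_u$, every axiom of $\mathsf V[G,U]$ is realised in $\mathsf R[G,U]$.*

*Proof.* We suppress the parameters of formulas, since the realisers below ignore them. For a formula $Y(u)$, write $|Y|$ for the binary class with sections $|Y(u)|$.

*Step 1.* Let $Z$ be a predicate with $\Vert Z(u)\Vert=\mathrm{Ref}(|Y|)_u$, so that $|Z|=J(|Y|)$. We claim that $\forall u\,(Z(u)\leftrightarrow j(Y)(u))$ is realised.

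Suppose $Q(u)$ is an equation and $\Vert C(u)\Vert=\Vert C'(u)\Vert$ whenever $Q(u)$ holds. Then $\forall u\,(Q\to C\to C')$ is realised by

$$\Lambda\langle u,e,a,\pi\rangle.\ \text{if }Q(u)\text{ then }\langle a,\pi\rangle\text{ else }\langle e,0\rangle.$$

Let $Q(u)$ specify the kind of $u$. By Lemma 2(a), $Z(u)$ has the same refuters as, respectively,

$$E(u),\qquad m(u)\in P,\qquad Y(u^-)\to Z(u^+),\qquad\forall n\,Z(u[n]),\qquad Z(u').$$

So the five corresponding equivalences are realised. By Lemma 1(a,b), we may replace $m(u)\in P$ by $\bot$. The claim now follows from Lemma 2(b,c) and Lemma 1(a).

Since $|\mathrm{Tr}|=T$ and $F=\mathrm{Ref}(T)$, we may take $Y=Z=\mathrm{Tr}$. Thus $\mathsf V[G]$ is realised.

*Step 2.* Write $z:X\Rightarrow X'$ if $z$ is total and $z\cdot\langle w,a\rangle\in X'_w$ whenever $a\in X_w$.

Let $z[u,b]$ result from $b$ by replacing the slot $a$ of each premise $w$ of the walk from $(u,b)$ by $z\cdot\langle w,a\rangle$. Choose an index $z^*$, primitive recursively in $z$, with

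$$z^*\cdot\langle u,a\rangle=\Lambda b.\langle a,z[u,b]\rangle.$$

The index $z^*$ is total for every $z$.

If $z:X\Rightarrow X'$, then $b\mapsto z[u,b]$ maps $\mathrm{Ref}(X)_u$ into $\mathrm{Ref}(X')_u$. Hence $z^*:J(X')\Rightarrow J(X)$. Applying this twice gives

$$z^{**}:J^2(X)\Rightarrow J^2(X').\tag{4}$$

*Step 3.* Fix a formula $Y$. Applying Step 1 twice gives a predicate $Z$ with $|Z|=J^2(|Y|)$ for which $Z=j^2(Y)$ is realised. By Lemma 1(a), it suffices to realise (MinV) with $Z$ in place of $j^2(Y)$.

Fix $\beta$, and let $h$ and $h'$ realise the two hypotheses. The recursion theorem gives an index $z$, computably in $\beta,h,h'$, with

$$
z\cdot\langle u,a\rangle=\begin{cases}
\Lambda\pi.\langle h,u,\mathrm{id},z^{**}\cdot\langle u,a\rangle,\pi\rangle&\text{if }u\in U_\beta,\\
\Lambda\pi.\langle h',u,\mathrm{id},a,\pi\rangle&\text{otherwise.}
\end{cases}
$$

This $z$ is total. Put $X_u=\{a:z\cdot\langle u,a\rangle\in|Y(u)|\}$, so that $z:X\Rightarrow|Y|$.

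Let $u\in U_\beta$ and $a\in J^2(X)_u$. By (4), $z^{**}\cdot\langle u,a\rangle\in|Z(u)|$. The choice of $h$ then gives $a\in X_u$. For $u\notin U_\beta$, the choice of $h'$ gives $T_u\subseteq X_u$.

So $T\subseteq X$ by (MinR). The required realiser is

$$\Lambda\langle\beta,h,h',u,a,\pi\rangle.\langle z\cdot\langle u,a\rangle,\pi\rangle.\qquad∎$$

**Lemma 6 (a weak proper pole).** *For every $G$, $\mathsf{PA}$ defines $\mathsf R[G]+{}$"$P$ has infinite complement", with $F_u=\mathbb N$ whenever $u$ links to itself. For guarded $G$, the definition also satisfies (MinR).*

*Proof.* The set $K=\{e\ne0:e\cdot0\text{ diverges}\}$ is provably infinite. Let $P$ be the complement of $\{\langle e,0\rangle:e\in K\}$. It contains every convergent process, so it is a pole. For every class $W$ we have $W^\perp\supseteq\mathbb N\setminus K$, with equality if $0\in W$.

Put $T_u=\mathbb N\setminus K$. Let $b\,F\,u$ say that no slot of the possibly infinite walk from $(u,b)$ lies in $K$, and that, if the walk ends, its tail satisfies the $F$-clause of the leaf. The $F$-clauses hold by inspection.

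In the walk from $(u,0)$, every slot is $0$, and so is the tail if there is one. Since $0\notin K$ and $0\in P$, we get $0\in F_u$. Hence $F_u^\perp=T_u$.

Now let $G$ be guarded. For any $X$, we have $0\in J(X)_w$ for all $w$. So $0\in\mathrm{Ref}(J(X))_u$ for all $u$. Thus $J^2(X)=T$, which gives (MinR). ∎

**Proof of Theorem C.** By Lemma 3, $\mathsf R^\emptyset$ and $\mathsf V$ have the same arithmetical theorems.

The theory $\mathsf R^\emptyset$ contains $\mathsf R+\mathrm{ND}$. The latter defines $\mathsf V$: use Lemma 3 if $P=\emptyset$, and Lemma 4 otherwise.

By Lemma 1(c), $\mathsf R^\emptyset$ also contains $\mathsf R^+$. By Lemmas 5 and 1(a), every theorem of $\mathsf V$ is realised in $\mathsf R$. So $\mathsf R^+$ proves the arithmetical ones, with a single use of the rule. This gives (1).

By the proof of Lemma 3, replacing $a\,T\,u$ by $\mathrm{Tr}(u)$ turns each theorem of $\mathsf R^\emptyset$ into a theorem of $\mathsf V+(P=\emptyset)$. The replacement does not change refuters. So Lemmas 5 and 1 give (2).

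Part (3) is Lemma 6. ∎

## 5. Proof of Theorem A

Present the arithmetical sentences in the obvious way, and make all other numbers false equation nodes. This presentation is guarded. Its two theories are $\mathsf{CR}$ and $\mathsf{CT}$, up to the irrelevant values of the predicates at non-sentences. So Theorem C gives (1) and the second claim of (2) for $\mathsf{CR}$.

For the ramified case we recall the axioms from [1]. The theory $\mathsf{RR}_{<\gamma}$ has predicates $P$ and $F^\beta,T^\beta$ for $\beta<\gamma$. Let $\mathrm{Sent}_\beta$ be the set of sentences whose indices are all below $\beta$.

Primitive recursive functions $r_F(b,A)$ and $r_T(b,A)$ give the codes of explicit formulas "$b\in\Vert A\Vert$" and "$b\in|A|$". We need only the fact that they preserve each $\mathrm{Sent}_\delta$. Besides $\mathsf{PA}$ and (Pole), the axioms for each $\beta<\gamma$ are as follows.

- **(R1)** On $\mathrm{Sent}_\beta$, the predicates $F^\beta,T^\beta$ satisfy orthogonality and the clauses for equations, pole atoms, $\to$ and $\forall$.
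- **(R2)** On $\mathrm{Sent}_\beta$, $F^\beta$ is invariant under replacing a closed term by one of equal value.
- **(R3)** For all $\delta<\beta$ and $A\in\mathrm{Sent}_\delta$, we have $a\,F^\beta\ulcorner b\,F^\delta A\urcorner\leftrightarrow a\,F^\beta r_F(b,A)$. The same holds for $T^\delta$-atoms and $r_T$.
- **(R4)** For each fixed $\delta<\beta$, (R3) also holds with $F^\delta$ in place of $F^\beta$ on the right.

Define a presentation $G_\beta$ on $\mathrm{Sent}_\beta$. Equations, pole atoms, implications and universal sentences have their usual kinds.

Suppose $s$ has value $b$ and $t$ has value $A\in\mathrm{Sent}_\delta$. Then the atoms $s\,F^\delta t$ and $s\,T^\delta t$ link to $r_F(b,A)$ and $r_T(b,A)$, respectively. Every remaining number links to itself and is called *idle*.

This presentation is not guarded, but Lemma 3(a) and the relevant parts of Lemmas 4 and 6 apply to it. We need two observations.

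**(i)** *$\mathsf{RR}_{<\gamma}$ defines $\mathsf R[G_\beta]$ without changing $P$.*

Take $F=F^\beta$ and $T_u=F_u^\perp$, and use (R1)–(R3). The clause for an idle node is a tautology.

**(ii)** *Suppose $P,F,T$ satisfy $\mathsf R[G_\beta]$ and $F_u$ is the same for all idle $u$. Then setting $F^\alpha=F$ and $T^\alpha=T$ for all $\alpha\le\beta$ satisfies $\mathsf{RR}_{<\beta+1}$.*

Axioms (R1) and (R3) are immediate, and (R4) becomes (R3). Prove (R2) by induction on logical complexity. Two atoms that differ only in closed terms of equal value are leaves with the same clause, or links to the same node, or both idle. The clauses and orthogonality give the induction steps.

*Proof of (1).* Suppose $\mathsf{RR}^\emptyset_{<\gamma}$ proves the arithmetical sentence $A$. Choose $\beta<\gamma$ such that the proof lies in $\mathsf{RR}^\emptyset_{<\beta+1}$. Reason in $\mathsf{RR}_{<\gamma}+\mathrm{ND}$.

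If $P=\emptyset$, then $A$ holds. Otherwise, (i) and Lemma 4 give a class $Y=j(Y)$ for $G_\beta$. From $Y$, Lemma 3(a) defines new predicates satisfying $\mathsf R[G_\beta]^\emptyset$, in which idle nodes have no refuters. By (ii), they satisfy $\mathsf{RR}^\emptyset_{<\beta+1}$. So $A$ holds again.

Since $P=\emptyset$ implies ND, the theories $\mathsf{RR}_{<\gamma}+\mathrm{ND}$ and $\mathsf{RR}^\emptyset_{<\gamma}$ have the same arithmetical theorems. Now apply Theorem HL. The theory $\mathsf R+\mathrm{Inv}+(P\ne\mathbb N)$ lies between $\mathsf R+\mathrm{ND}$ and $\mathsf R^\emptyset$.

*Proof of (2).* As in [1], interpret every non-arithmetical predicate as always true. This defines $\mathsf R+\mathrm{Inv}$ in $\mathsf{PA}$. For the second theory, apply Lemma 6 and (ii), with $\beta$ bounding the indices in a given proof.

*Proof of (3).* The always-true interpretation gives a standard model of $\mathsf R$. It therefore turns $\theta$ into a true arithmetical sentence $\theta^*$. Every arithmetical theorem of $\mathsf R+\theta$ is a theorem of $\mathsf{PA}+\theta^*$.

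Now $\mathsf{CT}$ proves local reflection for $\mathsf{PA}$, and hence $\theta^*\to\mathrm{Con}(\mathsf{PA}+\theta^*)$. By Gödel's second theorem, $\mathsf{PA}+\theta^*$ does not prove this. ∎

## 6. Kripkean realisability

### The theories

Let $\prec$ be a standard primitive recursive ordering of ordinal notations. The language is $\mathcal L\cup\{P,T\}$, and *all* its sentences are evaluated.

A *proper node* is a triple $\langle\beta,i,A\rangle$ consisting of a *level* $\beta\prec\gamma$, a *mode* $i\in\{0,1\}$ and a sentence $A$. Mode $0$, called *strict*, corresponds to Kripke's "true" [10]. Mode $1$, called *tolerant*, corresponds to "not false". Write $t^\circ$ for the value of a closed term $t$.

Define the presentation $K_\gamma$ as follows.

- $\langle\beta,i,s=t\rangle$ is an equation node with condition $s^\circ=t^\circ$.
- $\langle\beta,i,s\in P\rangle$ is a pole node with number $s^\circ$.
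- $u=\langle\beta,i,A\to B\rangle$ has $u^-=\langle\beta,1-i,A\rangle$ and $u^+=\langle\beta,i,B\rangle$.
- $u=\langle\beta,i,\forall xA\rangle$ has $u[n]=\langle\beta,i,A(n)\rangle$.
- Suppose $t^\circ$ is a proper node $\langle\delta,k,B\rangle$. Then $\langle\beta,i,s\,T\,t\rangle$ links to $\langle\beta,i,\neg\neg B\rangle$ if $\delta=\beta$, and to $\langle\delta,k,\neg\neg B\rangle$ if $\delta\prec\beta$.
- Every remaining number is a false equation node.

Let $U_\beta$ be the set of strict nodes of level $\beta$. Put

$$\mathsf{KR}_\gamma=\mathsf R[K_\gamma],\qquad\mathsf{KR}^\mu_\gamma=\mathsf R[K_\gamma,U].$$

For $\gamma=1$, the first theory has the axioms of $\mathsf{CR}$ for the whole language, with a change of mode in antecedents and a clause for self-application.

That clause differs from the one in [1, 2]. There, refuting "$s$ realises $B$" means refuting the formula $s\in|B|$. By Lemma 1, the equivalence $s\in|B|\leftrightarrow B$ is realised for arithmetical $B$. We pass to $B$ directly, as Kripke does for truth.

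The double negation makes $K_\gamma$ guarded. Give leaves rank $0$ and links rank $2$, except that all $T$-atoms receive rank $2$. Add $1$ when passing from $B$ to $A\to B$ or to $\forall xB$. Then $\neg\neg B$ always has rank $1$.

The definition gives the following stratification.

**(S)** Every premise of a walk from $\langle\beta,i,A\rangle$ is a proper node. It has either level $\beta$ and mode $1-i$, or a lower level.

### Proof of Theorem B(1) and B(2)

Induction on arithmetical sentences shows that their refuters are the same in both modes. These refuters therefore satisfy $\mathsf{CR}$. Conservativity and part (2) follow from Theorem C.

Fix any pole. At improper nodes put $T_u=\mathbb N^\perp$. Define $T$ on proper nodes by recursion on the level $\beta$.

With the lower levels fixed, (S) shows that $J$ gives an antitone map from assignments on the strict nodes of level $\beta$ to assignments on the tolerant ones. It also gives an antitone map back. On the strict nodes, let $T$ be the least fixed point of the composite. On the tolerant nodes, let $T$ be the image of that fixed point. Then $T=J(T)$.

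To check (MinR), we may assume by monotonicity that $X=T$ outside $U_\beta$. Then $J(X)=T$ below level $\beta$. So on $U_\beta$, $J^2(X)$ is the composite map applied to $X$. Leastness gives $T\subseteq X$. ∎

### Proof of Theorem B(3)

An *operator form* is an arithmetical formula $\varphi(X,Y,x,y)$ with a unary predicate $X$ occurring only positively and an arbitrary binary predicate $Y$. For each such form, $\widehat{\mathsf{ID}}_\gamma$ has a predicate $I$ and the axiom

$$\forall\beta\prec\gamma\ \forall x\,\bigl(I_\beta(x)\leftrightarrow\varphi(I_\beta,I_{\prec\beta},x,\beta)\bigr).$$

Here $I_{\prec\beta}(\delta,x)$ means $\delta\prec\beta\wedge I_\delta(x)$. The theory $\mathsf{ID}_\gamma$ adds that, for all $\beta\prec\gamma$, $I_\beta$ is contained in every class closed under $\varphi(\cdot,I_{\prec\beta},\cdot,\beta)$. See [7, 8]. Transfinite induction up to $\gamma<\varepsilon_0$ is derivable in both theories.

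By Theorem C, it remains to prove the following lemma. Its second half adapts the usual diagonal argument for Kripke–Feferman truth [4, 5, 6].

**Lemma 7.** *$\mathsf V[K_\gamma]$ and $\widehat{\mathsf{ID}}_\gamma$ define each other. So do $\mathsf V[K_\gamma,U]$ and $\mathsf{ID}_\gamma$.*

*Proof.* **Defining truth.** We arrange that $I_\beta$ consists of the strict nodes of level $\beta$ that are in $\mathrm{Tr}$ and the tolerant ones that are not.

Given $X,Y,\beta$, define classes $Z^+$ and $Z^-$. On level $\beta$, let $Z^+$ be $X$ and let $Z^-$ be its complement. A node $w$ of level $\delta\prec\beta$ and mode $k$ belongs to each of them iff $Y(\delta,w)\leftrightarrow k=0$. No other node belongs to either.

Let $\varphi(X,Y,u,\beta)$ say that $u$ has level $\beta$ and that

- either $u$ is strict and $u\in j(Z^-)$,
- or $u$ is tolerant and $u\notin j(Z^+)$.

The argument of $j$ occurs only negatively, so $\varphi$ is positive in $X$.

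For proper $u=\langle\beta,i,A\rangle$, let $\mathrm{Tr}(u)$ mean $I_\beta(u)\leftrightarrow i=0$. For improper $u$, let it be false. The fixed-point axiom and (S) give $\mathrm{Tr}=j(\mathrm{Tr})$.

Now work in $\mathsf{ID}_\gamma$, and let $W$ satisfy the hypotheses of (MinV) at $\beta\prec\gamma$. By monotonicity we may assume $W=\mathrm{Tr}$ outside $U_\beta$. Then $j(W)=\mathrm{Tr}$ below level $\beta$.

Let $N$ be the class of tolerant nodes of level $\beta$ outside $j(W)$. By (S), the operator sends $(W\cap U_\beta)\cup N$ to its subclass $(j^2(W)\cap U_\beta)\cup N$. Hence $I_\beta\cap U_\beta\subseteq W$, which gives (MinV).

**Defining fixed points.** Work in $\mathsf V[K_\gamma]$. The clauses give

$$\mathrm{Tr}\langle\beta,i,\neg\neg B\rangle\leftrightarrow\mathrm{Tr}\langle\beta,i,B\rangle.\tag{5}$$

Let $\varphi$ be an operator form written with $\to$ and $\forall$, in which $x$ and $y$ are never bound. Let $h(\delta,\beta,c)$ be $\langle\delta,0,c\rangle$ if $\delta\prec\beta$, and a fixed improper node otherwise.

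By the diagonal lemma there is a term $g(x,y)$ such that provably $g(n,\beta)=\ulcorner\varphi^*(n,\beta)\urcorner$. Here $*$ makes the replacements

$$X(t)\ \mapsto\ 0\,T\,\langle y,0,g(t,y)\rangle,\qquad Y(r,t)\ \mapsto\ 0\,T\,h(r,y,g(t,r)).$$

Define $I_\beta(n)$ as $\mathrm{Tr}\langle\beta,0,g(n,\beta)\rangle$.

Fix $\beta\prec\gamma$. Let $\chi$ range over the finitely many subformula occurrences of $\neg\neg\varphi$. Let $\sigma$ range over numerical assignments with $\sigma(y)=\beta$. Put

$$[\chi,\sigma]=\langle\beta,i,\chi^*\sigma\rangle,$$

where $i=0$ if the occurrence is positive and $i=1$ if it is negative. By induction on $\chi$,

$$\mathrm{Tr}[\chi,\sigma]\leftrightarrow\chi(I_\beta,I_{\prec\beta})\sigma.$$

Indeed, an $X$-atom is positive, so its node links to a strict node of level $\beta$, and (5) applies. The node of a $Y$-atom either links to a strict node of lower level, where (5) applies, or is false because the condition $\delta\prec\beta$ fails. The other cases are the $\mathrm{Tr}$-clauses. Taking $\chi=\varphi$ gives the fixed-point axiom.

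**Leastness.** Assume (MinV), and let $\psi$ be closed under $\varphi(\cdot,I_{\prec\beta},\cdot,\beta)$. Say that $(\chi,\sigma)$ *holds* if $\chi(\psi,I_{\prec\beta})\sigma$. Define a class $Z$ as follows.

- Outside level $\beta$, $Z$ agrees with $\mathrm{Tr}$.
- A strict node $u$ of level $\beta$ is in $Z$ iff every $(\chi,\sigma)$ with $[\chi,\sigma]=u$ holds.
- A tolerant node $u$ of level $\beta$ is in $Z$ iff some $(\chi,\sigma)$ with $[\chi,\sigma]=u$ holds.

This is a formula because there are only finitely many $\chi$.

Let $C(u)$ be the right side of the $\mathrm{Tr}$-clause for $u$, with $Z$ in place of $\mathrm{Tr}$. Suppose $u=[\chi,\sigma]$. We claim that if $u$ is strict, then $C(u)$ implies that $(\chi,\sigma)$ holds, and that if $u$ is tolerant, the converse implication is valid.

For equations and $Y$-atoms the two conditions are equivalent. For $\to$ and $\forall$, apply the definition of $Z$ to the immediate subformulas, noting that an antecedent has the opposite mode. An atom $X(t)$ is positive, and its node links to $[\neg\neg\varphi,\ x\mapsto n]$, where $n$ is the value of $t$ under $\sigma$. So $C(u)$ gives $\varphi(\psi,I_{\prec\beta},n,\beta)$, and hence $\psi(n)$. This proves the claim.

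Thus, on level $\beta$, we have $C\subseteq Z$ on strict nodes and $Z\subseteq C$ on tolerant nodes. Below level $\beta$ we have $j(Z)=\mathrm{Tr}=Z$. Induction on rank, using Lemma 2(b), now gives

$$j(Z)\subseteq Z\ \text{ on }U_\beta,\qquad Z\subseteq j(Z)\ \text{ on the tolerant nodes of level }\beta.$$

By (S) and antitonicity, $j^2(Z)\subseteq j(Z)\subseteq Z$ on $U_\beta$. So $\mathrm{Tr}\subseteq Z$ by (MinV).

If $I_\beta(n)$, then $[\varphi,\ x\mapsto n]\in Z$. Hence $\varphi(\psi,I_{\prec\beta},n,\beta)$, and so $\psi(n)$. ∎

This completes the proof of Theorem B.

**Remark (larger $\gamma$).** No transfinite induction was used inside the theories. For $\gamma\ge\varepsilon_0$, include the schema $\mathrm{TI}(\gamma)$ for the full language in both $\mathsf R$ and $\mathsf S$. All our definitions preserve this schema, and it is realised as follows.

Let $\lhd$ be $\prec$ restricted below $\gamma$, and let $h$ realise $\forall\beta\,(\forall\delta(\delta\lhd\beta\to Y(\delta))\to Y(\beta))$. By the recursion theorem, put

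$$f(\beta)=\Lambda\pi.\langle h,\beta,k(\beta),\pi\rangle,\qquad k(\beta)=\Lambda\langle\delta,e,\pi\rangle.\ \text{if }\delta\lhd\beta\text{ then }\langle f(\delta),\pi\rangle\text{ else }\langle e,0\rangle.$$

Transfinite induction gives $f(\beta)\in|Y(\beta)|$ for all $\beta$. Hence Theorem B holds for every $\gamma\geq 1$ in the notation system, with conservativity over $\mathsf{PA}+\mathrm{TI}(\gamma)$ in part (1).

## References

1. D. Hayashi and G. E. Leigh, *Tarskian theories of Krivine's classical realisability*, arXiv:2504.04094 (2025). Extended version of *A compositional theory of Krivine's classical realisability* (2024).
2. D. Hayashi and G. E. Leigh, *A Friedman–Sheard-style theory for classical realisability*, arXiv:2503.22319 (2025).
3. J.-L. Krivine, *Realizability in classical logic*, Panoramas et Synthèses 27 (2009), 197–229.
4. S. Feferman, *Reflecting on incompleteness*, J. Symbolic Logic 56 (1991), 1–49.
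5. A. Cantini, *Notes on formal theories of truth*, Z. Math. Logik Grundlag. Math. 35 (1989), 97–130.
6. J. P. Burgess, *Friedman and the axiomatization of Kripke's theory of truth*, in N. Tennant (ed.), *Foundational Adventures*, College Publications, 2014.
7. W. Buchholz, S. Feferman, W. Pohlers and W. Sieg, *Iterated Inductive Definitions and Subsystems of Analysis*, Lecture Notes in Mathematics 897, Springer, 1981.
8. G. Jäger, R. Kahle, A. Setzer and T. Strahm, *The proof-theoretic analysis of transfinitely iterated fixed point theories*, J. Symbolic Logic 64 (1999), 53–67.
9. A. Van Gelder, *The alternating fixpoint of logic programs with negation*, J. Comput. System Sci. 47 (1993), 185–221.
10. S. Kripke, *Outline of a theory of truth*, J. Philosophy 72 (1975), 690–716.
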